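\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Dynamic Triangle Counting\\ in Time Proportional to the Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We describe a data structure for the exact number of triangles in an $n$-vertex graph undergoing edge insertions and deletions. Its expected amortized time per update is $O(a+\tau)$, where $a$ is the current arboricity and $\tau=(\log n)^{\log\log\log n}$. For $a\ge\tau$ this is $O(a)$, matching the time per edge of the static algorithm of Chiba and Nishizeki. It improves the $O(h)$ bound of Eppstein and Spiro, as the $h$-index is never less than $a$ and may be polynomially larger. Earlier arboricity-based bounds multiply $a$ by an unbounded function of $n$, and we show that their methods cannot avoid this: handling two-edge paths one at a time requires time $a\cdot 2^{(1-o(1))\log^*(n/a)}$ per update. The same construction shows that keeping a dynamic forest oriented with constant outdegree requires $\Omega(2^{\log^* n})$ edge reversals per update, even offline.
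\end{abstract}

\section{Introduction}

In the exponential random graph models of social network analysis, the probability of a graph depends on how many copies of certain small subgraphs it contains, with triangles among the most important~\cite{FS}. These models are usually sampled by a Markov chain that proposes to add or remove one edge, and accepts or rejects the proposal according to the resulting change in the counts~\cite{Sni}. The cost of a step is thus the cost of updating an exact triangle count. The same problem arises in databases, in maintaining the size of a cyclic join~\cite{KNNOZ}.

Eppstein and Spiro~\cite{ES} solved this problem in $O(h)$ amortized time per update and $O(mh)$ space. Here $m$ is the number of edges, and the \emph{$h$-index} is the largest $h$ for which $h$ vertices have degree at least $h$. Their method has been extended to four-vertex subgraphs~\cite{EGST} and studied experimentally~\cite{HHHS}, and Kara et al.~\cite{KNNOZ} gave a related structure with update time $O(\sqrt m)$. For static graphs a better parameter is available. Chiba and Nishizeki~\cite{CN} list all triangles in time $O(am)$, where the \emph{arboricity} $a$ is the least number of forests covering the edges. Always $a\le h$, while a forest of $\sqrt n$ equal stars has $a=1$ and $h=\Theta(\sqrt n)$. Eppstein and Spiro asked whether dynamic algorithms can also take advantage of small arboricity. The natural goal is $O(a)$ time per update; under the online matrix-vector conjecture, $a^{1-\epsilon}n^{o(1)}$ is impossible~\cite{HKNS}.

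Progress toward this goal has come from orienting the edges with small outdegree and tabulating the pairs of edges that leave a common vertex. Dvo\v{r}\'ak and T\r{u}ma~\cite{DT} used orientations to count subgraphs in classes of bounded expansion, and Lu and Tao~\cite{LT} counted triangles in time $a\log^{O(1)}n$, with $a$ the largest arboricity seen so far. If the outdegree is $O(a)$ and each update reverses $F$ edges, this method takes time $O(aF)$. Brodal and Fagerberg~\cite{BF} achieved $F=O(\log n)$. Hiken and Wein~\cite{HW} recently obtained $F=O(a\log\log n)$, noting that no nontrivial lower bound was known, and this was improved to $O(\log\log n)$ in~\cite{LL}. A later preprint~\cite{IL} announces a bound in terms of the iterated logarithm. We do not use that last result, and have not checked its exact form against our lower bound.

Our main result is that the factor $F$ can be removed. We maintain the number of triangles in time $O(a+\tau)$ per update, where $a$ is the arboricity at the time of the update and
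$$\tau=(\log n)^{\log\log\log n}.$$
This attains the goal of $O(a)$ whenever $a\ge\tau$, and in particular whenever the arboricity is a power of $n$. We do not attain it for smaller $a$, where the orientation bounds or the $O(h)$ bound may be better. We work on a word RAM with $\Theta(\log n)$-bit words, with $n$ a known bound on the number of vertices. Our time bounds are expected and amortized, starting from an empty graph, but the reported counts are always correct.

There are two key ingredients. The first is a \emph{partial} orientation that changes only $O(1)$ edges per update, at the price of leaving $O(a\log\log n)$ undirected edges at each vertex. The second is a way to count many two-edge paths through these undirected edges in a single step.

We also show that counting in bulk is necessary. Any algorithm that handles two-edge paths individually, as the triangle counting algorithms above do, needs time $a\cdot2^{(1-o(1))\log^*(n/a)}$ per update. No improvement to orientation algorithms can therefore bring the earlier method down to $O(a)$. In particular, we prove that $F$ cannot be constant even for forests.

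\section{Packed Sets}
\label{sec:packed}

We begin with a representation for sets of vertices. Packing short hash values into words is a known way to intersect sets~\cite{BPP,KPP}, but those algorithms spend time on each element of the intersection, which we cannot afford. We instead verify many matches at once by an equality test, as is done in communication protocols for set intersection~\cite{BCKWY}, and make the test fast by tabulating subsets in the manner of the Four Russians~\cite{ADKF}.

Logarithms are binary and $n$ is assumed to be large. Let
$$\ell=\log\log n,\qquad s=\lceil \ell/4\rceil,\qquad \lambda=4\lfloor\log\lceil\log n\rceil\rfloor+6=\Theta(\ell),$$
and let $g$ be the power of two with $\ell^2\le g<2\ell^2$. Note that $\tau=2^{\ell\log\ell}$. Each vertex gets two independent random labels, an \emph{address} of $\lceil\log n\rceil+5$ bits and a \emph{fingerprint} of $g$ bits. A \emph{packed set} $X$ consists of the following information:
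\begin{itemize}
\item A dictionary of the elements of $X$.
\item A \emph{capacity} $C$, initially $g$. It is doubled when $|X|$ would exceed $C$, and halved when $|X|<C/4$ and $C>g$. At least $C/4$ updates precede each such change since the previous one.
\item A partition of $X$ into $8C/g$ lists, called \emph{packets}, according to addresses modulo $8C/g$. A packet is \emph{small} if it has at most $g$ elements.
\item For each small packet, an array of its elements and the string of their fingerprints.
\item For each nonempty subset of at most $s$ elements of a small packet, a \emph{name}. This is a pointer to the record for that subset in a global reference-counted dictionary, so two subsets are equal exactly when their names are equal.
\end{itemize}
The fingerprint strings of $\lambda$ small packets occupy $O(\lambda g^2)=o(\log n)$ bits. The simple functions of such strings that we need can therefore be tabulated in advance, in time $n^{o(1)}$, and evaluated by a constant-time \emph{lookup}.

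Call a family of packets \emph{clean} if all of them are small and distinct vertices in their union have distinct fingerprints. Given a clean family of fewer than $\lambda$ packets, with their strings concatenated, we may test whether it remains clean when a packet $Z$ is added. First we check that $Z$ is small and that its fingerprints are distinct. Next, each element of $Z$ whose fingerprint occurs in the family is matched with the first such occurrence. The enlarged family is clean exactly when every matched pair consists of two copies of one vertex.

To check the pairs, we classify them by the packet containing the partner, and cut the classes into batches of at most $s$ pairs. There are at most $\lambda+g/s=O(\ell)$ batches. A lookup identifies the two sides of a batch as subsets of two packets. The fingerprints on each side are distinct, so all pairs of the batch agree if and only if these two subsets have the same name. Thus the test takes time $O(\ell)$ and never errs. When it succeeds, the number of matched pairs is the number of elements of $Z$ that appear in the family.

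Finally, a \emph{group} is a list of at most $\lambda$ packed sets of equal capacity $C$. It has one \emph{cell} for each residue modulo $8C/g$, formed by the members' packets for that residue. For each cell we store whether it is clean and, if so, its concatenated strings.

\begin{theorem}
\label{thm:packed}
For any sequence of operations independent of the labels, the following expected time bounds hold.
\begin{enumerate}
\item[(a)] An element may be inserted into or deleted from a packed set in amortized time $O(\tau)$.
\item[(b)] The size of the intersection of two packed sets of capacity at most $C$ may be found in time $O(C/\ell)$.
\item[(c)] A set of capacity $C$ may be added to or removed from a group in time $O(C/\ell)$.
\item[(d)] In time $O(1)$ we may count the members of a group that contain a given vertex, or update a group after one member has gained or lost an element without changing capacity.
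\end{enumerate}
A packed set $X$ uses space $O(1+\tau|X|)$, and a group uses space $O(C)$.
\end{theorem}

The proof is in Appendix~I.

\section{Gradual Partial Orientations}
\label{sec:partial}

Reversing an edge in the earlier algorithms changes $\Theta(a)$ table entries, so we can afford only $O(1)$ such changes per update. We achieve this by allowing some edges to remain undirected. In a \emph{partial orientation}, each edge is either a directed \emph{arc} or an undirected \emph{link}.

Suppose for now that we know a bound $\alpha$ on the arboricity, and let $D=130\alpha$. Each new edge starts as a link. After an insertion we apply the following rules, which are variants of the reset operation of Brodal and Fagerberg~\cite{BF}, until neither applies:
\begin{itemize}
\item If a vertex $v$ has more than $\lambda D$ links, a \emph{link reset} converts all of them to arcs directed into $v$.
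\item If a vertex $u$ has more than $D$ outgoing arcs, an \emph{arc reset} converts all of them to links.
\end{itemize}
With linked lists this takes constant time per update and per conversion.

\begin{theorem}
\label{thm:partial}
If the graph starts empty and its arboricity never exceeds $\alpha$, then a sequence of updates with $I$ insertions causes at most $55I$ conversions.
\end{theorem}

The proof, also in Appendix~I, rests on a notion that we will use again for our lower bounds. An \emph{alternation} of two sets of numbers is a strictly increasing sequence whose terms are drawn from the two sets in turn; its \emph{span} is the interval from its first term to its last. An edge that is converted many times gives a long alternation between the reset times of its endpoints, and we show that a sparse graph cannot have many of these.

Independently of the partial orientation, we maintain a full orientation by the following known result. We say that an edge is \emph{owned} by its tail in this second orientation.

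\begin{theorem}[\cite{BF,LL}]
\label{thm:full}
There is a constant $c$ such that, for an initially empty $n$-vertex graph whose arboricity never exceeds $\alpha$, the deterministic algorithm of Brodal and Fagerberg maintains an orientation of outdegree at most $c\alpha$ with $O(\log\log n)$ amortized reversals and time per update. It reverses edges only during insertions.
\end{theorem}

\section{Counting Triangles}
\label{sec:triangles}

We now combine these structures. For $\Delta\ge\tau$, call a partially oriented graph \emph{$\Delta$-bounded} if each vertex has at most $\Delta$ outgoing arcs, owns at most $\Delta$ links, and is incident to at most $\lambda\Delta$ links. Our \emph{counting structure}, which does not need to know $\Delta$, stores the following:
\begin{itemize}
\item A dictionary of the edges and their types, and for each vertex a list of the links it owns.
\item For each vertex $w$, a packed set $A(w)$ of the heads of its outgoing arcs, and a packed set $N(w)$ of its neighbors along links.
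\item A dictionary of the nonzero values $P[u,v]=|\{w: u,v\in A(w)\}|$, for $u\ne v$. This is the table of~\cite{ES,LT}, restricted to arcs.
\item For each vertex $v$, the sets $A(w)$ for which $wv$ is a link owned by $w$, arranged into groups. For each capacity, all but at most one of the groups at $v$ have $\lambda$ members. Each link points to its place in its group.
\end{itemize}

\begin{lemma}
\label{lem:ops}
In a $\Delta$-bounded graph, we may count the common neighbors of two vertices, or insert or delete an arc or link, in expected amortized time $O(\Delta)$. We may change the owner of a link in expected amortized time $O(\Delta/\ell)$, regardless of how many links each vertex owns.
\end{lemma}

\begin{proof}
Each common neighbor $w$ of $u$ and $v$ falls into exactly one of four cases.
\begin{enumerate}
\item If $w\in A(u)\cup A(v)$, we find it by testing the at most $2\Delta$ vertices of this union.
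\item If both edges are arcs leaving $w$, it is counted by $P[u,v]$.
\item If both edges are links, it is counted by $|N(u)\cap N(v)|$. These sets have capacity $O(\lambda\Delta)$, so Theorem~\ref{thm:packed}(b) takes time $O(\lambda\Delta/\ell)=O(\Delta)$.
\item Otherwise one edge is a link and the other is an arc leaving $w$. Say that $wv$ is the link and $u\in A(w)$; the reverse case is handled symmetrically. We test the at most $\Delta$ links owned by $v$ directly. For those owned by their other endpoints, we count the sets containing $u$ in each group at $v$. There are at most $\Delta+O(\log n)=O(\Delta)$ groups, each taking constant time by Theorem~\ref{thm:packed}(d).
\end{enumerate}

Changing the owner of a link removes one set from a group and adds one set to a group. We fill the vacancy, if necessary, with a member of the incomplete group of the same capacity. All of these sets have capacity $O(\Delta)$, so the time is $O(\Delta/\ell)$ by Theorem~\ref{thm:packed}(c). Inserting or deleting a link does part of the same work and also updates two sets $N(\cdot)$, in time $O(\tau)$.

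Inserting or deleting an arc leaving $w$ changes at most $\Delta$ entries of $P$ and one element of $A(w)$. If the capacity $C$ of $A(w)$ is unchanged, we spend constant time on the group of each of the at most $\Delta$ links owned by $w$.

If the capacity does change, we remove $A(w)$ from all its groups and add it again, at a cost of $O(C/\ell)$ per owned link. A link that $w$ has owned since the previous change of capacity has taken part in $\Omega(C)$ constant-time group updates, to which we charge this cost. Any other link was added to a group during that period, by an operation for which we allowed time $O(C/\ell)$, and we charge that operation. No step is charged more than once.\qed
\end{proof}

\begin{theorem}
\label{thm:main}
After $O(n\tau)$ initialization time, the number of triangles in a dynamic graph may be maintained in expected amortized time $O(a+\tau)$ per update and space $O(ma+(m+n)\tau)$, where $a$ is the arboricity at the time of the update and $\tau=(\log n)^{\log\log\log n}$.
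\end{theorem}

\begin{proof}
Inserting or deleting an isolated vertex only claims or releases one of the $n$ vertex names. When an edge $uv$ is inserted or deleted, we add or subtract the number of common neighbors of $u$ and $v$. It remains to keep the graph $O(a+\tau)$-bounded using few operations.

Let $\rho$ be the maximum ratio of edges to vertices in a subgraph, so that $\rho\le a\le2\rho+1$. The deterministic algorithm of Sawlani and Wang~\cite{SW} maintains $\rho$ to within a factor of two, with polylogarithmic time per update and polylogarithmic space per vertex and edge. From it we obtain, at each update, a power of two $\alpha$ with $\max(a,\tau)\le\alpha=O(a+\tau)$.

We partition the edges into \emph{layers}, indexed by the powers of two between $\tau$ and $\alpha$. Each layer runs its own copies of the algorithms of Theorems~\ref{thm:partial} and~\ref{thm:full}, with its index as the arboricity bound. A new edge enters layer $\alpha$. When $\alpha$ decreases, we process the layers above its new value from the top down, deleting all edges of a layer and then inserting them into the next one. A layer receives edges only when its index is at least the arboricity of the whole graph, so both theorems apply to it. Summing a geometric series, the graph is $O(\beta)$-bounded whenever all layers above $\beta$ are empty. A single counting structure represents the union of the layers.

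To insert an edge into layer $\beta$, we first run the two algorithms of that layer to completion. In the counting structure we then delete the edges whose type or arc direction has changed, update the owners of the remaining links, and finally insert the changed edges and the new one. During the deletions the graph is a subgraph of the old partial orientation, and during the insertions it is a subgraph of the new one. All higher layers are empty, so Lemma~\ref{lem:ops} applies with $\Delta=O(\beta)$.

Per insertion into the layer there are, amortized, $O(1)$ conversions costing $O(\beta)$ each and $O(\ell)$ changes of owner costing $O(\beta/\ell)$ each. The total is $O(\beta)$, which also covers removing the edge if the layer is later emptied. An edge that enters layer $\alpha$ enters each lower layer at most once, so its total cost is $O(\alpha)$. The common neighbor query, and the deletion of an edge from the graph, cost $O(a+\tau)$ because one update changes $a$ by at most one. None of these decisions depends on the random labels, as Theorem~\ref{thm:packed} requires.

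The table $P$ and the groups use space $O(m\alpha)$, the packed sets use $O(n+m\tau)$, and everything else uses polylogarithmic space per vertex and edge.\qed
\end{proof}

As Eppstein and Spiro observed~\cite{ES}, the numbers of all four types of three-vertex induced subgraph are determined by the triangle count and by quantities that take constant time to update. They may therefore be maintained within the same bounds. To retain the advantage of their structure when $h<\tau$, one may run it and ours in alternating steps, each with its own queue of updates, and answer from whichever is first up to date. The total time is then within a constant factor of the better of the two.

\section{Can Paths Be Counted One at a Time?}
\label{sec:lower}

We now show that the earlier methods cannot achieve $O(a)$. Regard each insertion as creating a new copy of an edge. A \emph{wedge} is a two-edge path formed by two such copies, and it is \emph{closed} if an edge joining its ends is inserted while it exists. The algorithms of~\cite{ES,KNNOZ,LT} spend at least one step on every closed wedge, either finding it in a scan or adding it to a counter. The same holds for the orientation method with any orientation algorithm. The number of distinct closed wedges is a lower bound on the time of all such algorithms.

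A \emph{schedule} for a graph assigns a closed interval of times to each edge, and a finite set of times, its \emph{marks}, to each vertex. It is \emph{acyclic} if the edges whose intervals contain any one time form a forest.

\begin{theorem}
\label{thm:schedule}
For all $d\ge2$ and $k\ge1$ there is a $d$-regular graph $(V,E)$, with $\log^*|V|\le k+\log^*d+O(1)$, that has an acyclic schedule with the following properties. Each vertex has fewer than $2^k$ marks, and the interval of each edge contains a $2^k$-term alternation of the marks of its two endpoints.
\end{theorem}

The construction is in Appendix~II, where we also note that all marks and interval endpoints may be assumed distinct.

\begin{theorem}
\label{thm:wedges}
For $a\ge2$ there are update sequences on $n$ vertices, keeping the arboricity at most $a$, that close $a\cdot2^{(1-o(1))\log^*(n/a)}$ distinct wedges per update as $n/a\to\infty$.
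\end{theorem}

\begin{proof}
Let $b=\lfloor a/2\rfloor$, and apply Theorem~\ref{thm:schedule} with $d=2^{k+1}$, so that $|E|=2^k|V|$. Make $b$ copies of each vertex, and join each copy to each of $b$ additional \emph{hubs}. During the interval of an edge $uv$, join all copies of $u$ to all copies of $v$. At each mark of $v$, delete and reinsert every edge between a hub and a copy of $v$. This takes at most $2b^2|E|+2b^22^k|V|=4b^2|E|$ updates.

At any time, list the hubs first and then the copies in top-down order of the current forest. Each vertex has at most $2b$ earlier neighbors, so the arboricity is at most $a$.

Consider a term, other than the first, of the alternation for $uv$, and suppose that it is a mark of $v$. It closes the $b^3$ wedges $zu'v'$ in which $z$ is a hub and $u',v'$ are copies of $u,v$. The edges $zu'$ were renewed at the preceding term, so these wedges were not counted at any earlier term. Hence at least $b^3(2^k-1)|E|$ distinct wedges are closed, or $b(2^k-1)/4$ per update. We need $b(|V|+1)\le n$, and since $\log^*|V|\le k+\log^*k+O(1)$ we may take $k=(1-o(1))\log^*(n/a)$.\qed
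\end{proof}

The same schedules show that the links in Theorem~\ref{thm:partial} cannot be dispensed with.

\begin{theorem}
\label{thm:flips}
There is a constant $c'$ with the following property. Whenever $\Delta\ge1$ and $k=\log^*n-\log^*\Delta-c'\ge1$, there is a dynamic forest on $n$ vertices for which every sequence of orientations of outdegree at most $\Delta$ makes at least $2^{k-3}$ reversals per update.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:schedule} with $d=8\Delta$, so that $|E|=4\Delta|V|$, and let each edge be present during its interval. Split each alternation into $2^{k-1}$ consecutive pairs of marks. For each pair, either the edge is reversed between the two marks, or at one of them it points out of the marked vertex. The latter happens at most $\Delta2^k|V|=2^{k-2}|E|$ times in all. So there are at least $2^{k-2}|E|$ reversals during $2|E|$ updates.\qed
\end{proof}

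\section{Discussion}

We have shown that triangles can be counted dynamically in time $O(a)$ per update whenever $a\ge(\log n)^{\log\log\log n}$, and that algorithms treating wedges individually cannot achieve this bound.

The main remaining question is whether $O(a)$ time is possible for all $a$. Theorem~\ref{thm:wedges} rules this out for the earlier methods even when $a=2$, but says nothing about unrestricted algorithms. Our threshold $\tau$ comes from tabulating subsets of size $\Theta(\log\log n)$, which are needed to absorb both the reversals of Theorem~\ref{thm:full} and the factor $\lambda$ of Theorem~\ref{thm:partial}. Can both factors be reduced enough to give a much smaller threshold? Our counting in bulk does not extend to the weighted triangles of~\cite{ES}, and it would be interesting to know whether weights make the problem harder. We would also like to obtain worst-case update bounds. Finally, our structure is not designed for practical speed, although the partial orientation is simple enough to be worth testing on its own.

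\section*{Appendix I: Proofs of Theorems \ref{thm:packed} and \ref{thm:partial}}

We first show that unclean families of packets are rare.

\begin{lemma}
\label{lem:clean}
Fix at most $\lambda$ packed sets, and an address that is either a constant or the address of a fixed vertex $x$. The packets that this address selects from the sets form a clean family with probability at least $1-1/g$.
\end{lemma}

\begin{proof}
In a set of capacity $C$, each element other than $x$ falls into the selected packet independently with probability $g/(8C)$. The packet is small unless it contains $g$ such elements, which has probability at most
$$\binom{C}{g}\Bigl(\frac{g}{8C}\Bigr)^g\le(e/8)^g\le2^{-g}.$$
If all the packets are small, their union has at most $\lambda g$ elements, whose fingerprints are independent of the addresses. The total failure probability is therefore at most $\lambda2^{-g}+\binom{\lambda g}{2}2^{-g}\le1/g$.\qed
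\end{proof}

We can now prove Theorem~\ref{thm:packed}.

\begin{proof}
For (a), a small packet has at most $(g+1)^s$ named subsets. We keep their names in an array, indexed through a lookup on the bit mask of the subset. Building or discarding them takes time and space $O(s^2(g+1)^s)=2^{(1/2+o(1))\ell\log\ell}=O(\tau)$. An update rebuilds one packet. A change of capacity rebuilds $O(C/g)$ packets, and is paid for by the preceding $\Omega(C)$ updates. The space bounds follow directly.

For (b), let $X$ be the set of larger capacity and $Y$ the other. For each packet $Z$ of $X$, only one packet of $Y$ can contain elements of $Z$. We test whether these two packets form a clean family. If they do, the test gives $|Z\cap Y|$; otherwise we search for each element of $Z$ in the dictionary of $Y$. The tests take time $O(\ell C/g)=O(C/\ell)$, and by Lemma~\ref{lem:clean} each element of $X$ is searched for with probability at most $1/g$.

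For (c) and (d), whenever an operation reaches an unclean cell we may recompute the cell from scratch by $\lambda$ tests, or answer a query by searching each member. This takes time $O(\ell^2)=O(g)$, which by Lemma~\ref{lem:clean} contributes $O(1)$ to the expected time for that cell. So we need only consider clean cells.

Adding a member takes one test per cell, and removing a member deletes one string per cell. Both take time $O(\ell C/g)$, proving (c).

To count the members containing $x$, we look up the number of occurrences of its fingerprint in the cell selected by its address, together with the position of one occurrence. If the vertex at that position is $x$, then by cleanness all occurrences are $x$ and their number is the answer. Otherwise, or if there is no occurrence, the answer is zero.

When a member loses an element, the cell stays clean and we replace one string. When a member gains an element $x$, we check that its new packet is small and has distinct fingerprints. We then compare $x$ with one occurrence of its fingerprint in the other packets, if there is one. These checks decide whether the cell is still clean, and if it is we again replace one string.\qed
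\end{proof}

We turn to Theorem~\ref{thm:partial}. Binary hierarchies over time have been used to construct offline orientations, for instance in~\cite{HW}, and arbitrary sequences of resets are studied in the flipping game of~\cite{KS}. We use such a hierarchy twice, once on times and once on the heights of its own nodes, in a way that resembles the stepping-up lemma of Ramsey theory~\cite{EHR}.

Let $H=\lceil\log n\rceil$ and $U=\{0,\dots,2^H-1\}$. A \emph{node} is a dyadic interval $y\subseteq U$ of size $2^i$ with $i\ge1$. Its \emph{height} $\eta(y)$ is $i$, its \emph{ancestors} are the nodes containing it, and its \emph{split point} is the last element of its left half. A node is a \emph{fork} of a set $S\subseteq U$ if both of its halves meet $S$; there are at most $|S|$ forks. The \emph{parent} $y'$ of a fork $y$ is the smallest fork of the same set that strictly contains it, if there is one.

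The \emph{roundest} number in a range of positive integers is the one divisible by the highest power of two. If that power is $2^j$, the range contains no other multiple of $2^j$.

We associate two sets of \emph{anchors} with each subset of $U$. Both contain the split points of all its forks, and they also contain the following elements.
\begin{itemize}
\item For each fork $y$ of $T$ that has a parent, $\Phi(T)$ contains the two endpoints of the ancestor of $y$ whose height is the roundest number in $(\eta(y),\eta(y')]$.
\item For each fork $y$ of $S$ and each integer $j$ with $0\le j\le\log H$, $\Psi(S)$ contains the endpoints of the ancestors of $y$ of heights $2^j\lceil\eta(y)/2^j\rceil$ and $2^j\lfloor\eta(y')/2^j\rfloor$, whenever these exist.
\end{itemize}
Thus $|\Phi(T)|\le3|T|$ and $|\Psi(S)|\le(\lambda-1)|S|$.

\begin{lemma}
\label{lem:anchor}
The span of every $14$-term alternation of $S$ and $T$ contains an element of $\Psi(S)\cap\Phi(T)$.
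\end{lemma}

\begin{proof}
While at least three terms remain, consider the smallest node containing all remaining terms. If each of its halves contains at least two of them, then each half meets both $S$ and $T$, and its split point is the required anchor. Otherwise one half contains only the first or only the last remaining term, which we remove. The other half meets both sets, so the node is a fork of the set from which the removed term was drawn.

If no anchor is found, we make twelve removals. Six of them are at the same end, which by symmetry we take to be the right. They remove consecutive terms, so they give six strictly nested nodes that are alternately forks of $S$ and of $T$. Among the inner five we can find
$$x_0\subsetneq x_1\subsetneq x_2\subsetneq x_3,$$
where $x_0,x_2$ are forks of $S$ and $x_1,x_3$ are forks of $T$. Let $i$ be the roundest number in $(\eta(x_1),\eta(x_3)]$, let $2^j$ be the highest power of two dividing it, and let $z$ be the ancestor of $x_0$ of height $i$.

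The node $z$ contains a term of the alternation. It also lies in the left half of the outermost of the six nodes, whose right half contains a term. So the right endpoint of $z$ is in the span, and it remains to show that both sets choose $z$.

Let $y$ be the largest fork of $T$ with $x_1\subseteq y\subsetneq z$. Then $z\subseteq y'\subseteq x_3$, so $i$ is also the roundest number in $(\eta(y),\eta(y')]$. Hence the endpoints of $z$ are in $\Phi(T)$.

If $i>\eta(x_2)$, then $i=2^j\lceil\eta(x_2)/2^j\rceil$ and $z$ is an ancestor of $x_2$. If instead $i\le\eta(x_2)$, let $y$ be the largest fork of $S$ with $x_0\subseteq y\subsetneq z$. Then $z\subseteq y'\subseteq x_2$, so $i=2^j\lfloor\eta(y')/2^j\rfloor$. In both cases the endpoints of $z$ are in $\Psi(S)$.\qed
\end{proof}

The proof of Theorem~\ref{thm:partial} is now a matter of counting.

\begin{proof}
Consider any finite initial part of the execution. Suppose that it contains $R_1$ arc resets, which convert $Y$ edges in total, and $R_2$ link resets. Each conversion to an arc follows an insertion or a conversion to a link, so there are at most $Y+I$ of them. Therefore
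$$R_1\le Y/D,\qquad R_2\le(Y+I)/(\lambda D).$$

Number the resets consecutively and use these numbers as times. A \emph{round} of an edge consists of its conversion to an arc, by a link reset at one endpoint, and its next conversion, by an arc reset at the other endpoint. There are $Y$ rounds. Divide the rounds of each inserted edge into runs of thirteen, discarding at most twelve. In each run, seven rounds use the same direction, say from $u$ to $v$. They give a $14$-term alternation between the link reset times of $v$ and the arc reset times of $u$. We obtain at least $Y/13-I$ alternations in this way. The edge of each is present throughout its span, and alternations for the same pair of vertices have disjoint spans.

Cut time into blocks of $n$ resets. At most $\alpha n$ spans cross the end of any complete block, so at most $\alpha(R_1+R_2)$ spans meet more than one block. Identify each block with an initial segment of $U$. Within the block, give each vertex the anchors $\Psi(S)\cup\Phi(T)$, where $S$ and $T$ are the times of its link resets and arc resets. Let $V_t$ be the set of vertices having time $t$ as an anchor.

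By Lemma~\ref{lem:anchor}, each alternation within a block may be charged to a time $t$ at which its edge is present and has both endpoints in $V_t$. The alternations charged to $t$ belong to distinct edges, so there are at most $\alpha|V_t|$ of them. Since $\sum_t|V_t|\le3R_1+(\lambda-1)R_2$, we have
$$\frac{Y}{13}-I\le\alpha(4R_1+\lambda R_2)\le\frac{5\alpha(Y+I)}{D}=\frac{Y+I}{26}.$$
Hence $Y\le27I$, and there are at most $2Y+I\le55I$ conversions. As this holds for every initial part of the execution, each sequence of resets terminates.\qed
\end{proof}

\section*{Appendix II: Proof of Theorem \ref{thm:schedule}}

We repeatedly pass to a covering graph with one binary coordinate per edge; closely related iterated covers are used in~\cite{AGS}. Each step exponentiates the size of the graph and doubles the length of its alternations.

\begin{proof}
Begin with $K_{d+1}$, with disjoint intervals and no marks. Before each step we normalize the schedule. Enlarging the intervals slightly creates no new intersections, so we may assume that each alternation is interior to its interval and, after a further perturbation, that all marks and endpoints are distinct. Replacing these numbers by their ranks makes them positive integers. Write $[\delta_e,\omega_e]$ for the interval of edge $e$.

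The new graph has vertices $(v,p)$, for $v\in V$ and $p\in\{0,1\}^E$. For each edge $e=uv$, with its endpoints in a fixed order, and for each $p$, it has a \emph{lift} of $e$ joining $(u,p)$ to $(v,p')$, where $p'$ differs from $p$ only in coordinate $e$. This graph is $d$-regular, and the edges at any vertex are lifts of distinct edges. Define
$$x(p)=\sum_{e\in E}p_e4^{\delta_e}.$$
The lift above gets the interval $[x(p)-4^{\omega_e},\,x(p)+4^{\omega_e}]$. The vertex $(v,p)$ gets the \emph{central} mark $x(p)$, and the marks $x(p)\pm4^t$ for each mark $t$ of $v$. After $k$ steps each vertex has $2^k-1$ marks.

\smallskip\noindent\emph{Alternations.}
The central marks of the endpoints of a lift of $e$ differ by $4^{\delta_e}$ and lie in its interval. After the first step they form a two-term alternation. In later steps, let $t_1<\dots<t_r$ be the alternation for $e$, and let $c_i$ be the central mark of the endpoint of the lift that corresponds to $t_i$. Let $c_0$ be the central mark other than $c_1$. Since $\delta_e<t_1$ and $t_r<\omega_e$, the sequence
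$$c_r-4^{t_r},\ \dots,\ c_1-4^{t_1},\ c_0,\ c_1+4^{t_1},\ \dots,\ c_r+4^{t_r}$$
is increasing and lies in the interval of the lift. It is an alternation with $2r+1$ terms. So after $k$ steps each edge has an alternation with at least $2^k$ terms.

\smallskip\noindent\emph{Acyclicity.}
Fix a time $t$, and choose $q$ so that $x(q)$ is as close to $t$ as possible. If the lift of $e$ at $p$ is present at time $t$, then $|x(p)-x(q)|\le2\cdot4^{\omega_e}$. If $p$ and $q$ differed in some coordinate $f$ with $\delta_f>\omega_e$, then taking $\delta_f$ largest would give
$$|x(p)-x(q)|>\tfrac23\,4^{\delta_f}\ge\tfrac83\,4^{\omega_e},$$
a contradiction. Thus both endpoints of the lift agree with $q$ in every coordinate $f$ with $\delta_f>\omega_e$.

Suppose that the edges present at time $t$ contain a cycle. Adjacent vertices have different vectors, so some vertex of the cycle differs from $q$ in some coordinate $f$. Choose such an $f$ with $\delta_f$ largest, and let $W$ be the set of vertices of the cycle that differ from $q$ in coordinate $f$.

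Consider an edge of the cycle that has an endpoint in $W$ and is a lift of $e$. We have $\omega_e\ge\delta_f$ by the previous paragraph. We also have $\delta_e\le\delta_f$, because one of its endpoints differs from $q$ in coordinate $e$. So $e$ belongs to the forest that the old schedule has at time $\delta_f$.

If $W$ is the whole cycle, then the cycle projects to a closed non-backtracking walk in this forest. Otherwise take a maximal subpath of the cycle within $W$, and extend it by one edge at each end. Both added edges change coordinate $f$, so both are lifts of $f$, and the projection is a non-backtracking walk in the forest that uses $f$ twice. Neither is possible, since every non-backtracking walk in a forest is a simple path.

\smallskip\noindent\emph{Size.}
A step replaces $|E|$ by $|E|2^{|E|}$, so it replaces $4|E|$ by a number that is at most $2^{4|E|}$. Initially $4|E|=2d(d+1)$, and always $|V|\le|E|$. After $k$ steps, therefore, $\log^*|V|\le k+\log^*d+O(1)$.\qed
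\end{proof}

\end{document}
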